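# Roots of an Ample Line Bundle Do Not Force Artin Vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In several towers of finite covers of an $n$-dimensional projective variety, mod $\ell$ cohomology is known to die above degree $n$. In the basic examples an ample line bundle acquires $\ell$-power roots, and hard Lefschetz then explains the vanishing up to torsion. We show that such roots do not suffice. Every non-zero mod $\ell$ class of degree $3$ on a smooth complex projective surface survives in some tower of smooth surfaces with this property. In dimension $n$, vanishing can fail in every degree $i$ with $n<i\le 3n/2$.

## §0. Introduction

This paper answers one question about towers of varieties. Fix a prime $\ell$. A *tower* is a sequence $X_0\leftarrow X_1\leftarrow\cdots$ of finite surjective morphisms of $n$-dimensional projective varieties. Call it *divisible* if there are ample line bundles $H_m$ on $X_m$ such that $H_m$ pulls back to $H_{m+1}^{\otimes\ell}$. Must a divisible tower behave like an affine variety, in the sense that
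$$\varinjlim_m H^i(X_m;\mathbb Z/\ell)=0\qquad\text{for } i>n\,?\tag{$*$}$$

The answer is no. In Section 5, we prove:

**Main Theorem** (5.3). *Let $Y$ be a smooth complex projective surface, and let $x\in H^3(Y;\mathbb Z/\ell)$ be non-zero. Then there is a tower of smooth projective surfaces $Y=Y_0\leftarrow Y_1\leftarrow\cdots$ such that:*

a) *for every line bundle $L$ on $Y_m$, the pull-back of $L^{\otimes \ell^3}$ to $Y_{m+1}$ is an $\ell^4$-th power; in particular, the tower is divisible;*

b) *the pull-back of $x$ to every $Y_m$ is non-zero.*

Products of these towers violate $(*)$ in every degree $n<i\le 3n/2$ (Corollary 5.4).

The known results point the other way. Scholze ([**Sc**], Theorem 17.3) proved $(*)$ in characteristic zero for preimages of a subvariety under the $\ell$-th power maps of projective space. Esnault [**E**] extended this to all characteristics other than $\ell$. For multiplication by $\ell$ on an abelian variety, the corresponding theorem is due to Bhatt, Schnell, and Scholze [**BSS**] in characteristic zero, and to Roy Choudhury and Shuddhodan [**R-S**] in positive characteristic. All of these towers are divisible.

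Esnault and Kerz ([**E-K**], Section 6) combined divisibility of a polarization with hard Lefschetz to prove generic vanishing with $\overline{\mathbb Q}_\ell$-coefficients. Bhatt [**Bh**] proved vanishing in infinitely ramified towers, and pointed out that the difficulty is related to the failure of integral hard Lefschetz; see also [**HL**]. We know of no printed conjecture either way, but these papers raise the question of whether divisibility alone gives vanishing for torsion coefficients. The Main Theorem shows that it does not, even for smooth varieties and constant coefficients.

Extracting a root of a line bundle on a finite cover is easy [**B-G**]. Keeping $x$ alive is not, because the degrees of the covers in a divisible tower must become divisible by $\ell$. By duality, we need a given $\ell$-torsion line bundle to be the norm of an $\ell$-torsion line bundle upstairs. We obtain the latter as the difference of two multiple fibres of a fibration, and we obtain the root fibre by fibre. The main point is that both can be done over one *connected* base curve. This is proved with integral vanishing cycles.

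The paper is arranged as follows.

In Section 1, we fix conventions and recall what hard Lefschetz gives. In Section 2, we study the monodromy of the roots of a line bundle on the curves of a linear system. In Section 3, we prove a weak form of one step of the tower, in which the root is a Weil divisor on a singular surface. In Section 4, we make the root Cartier. In Section 5, we replace the resulting generically finite cover by a finite one, and prove the Main Theorem.

## §1. Conventions and a Known Consequence of Hard Lefschetz

Varieties are irreducible and defined over $\mathbb C$, and cohomology is singular cohomology. From now on, Picard groups are written additively, and
$$N:=\ell^4.$$

For a projective variety $S$, the Kummer sequence identifies $H^1(S;\mathbb Z/\ell)$ with $\operatorname{Pic}(S)[\ell]$. If $\nu:S\to Y$ is a surjective morphism of smooth projective surfaces, then
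$$(\nu^*x\cup\varphi)[S]=(x\cup\nu_*\varphi)[Y]\tag{1}$$
for $x\in H^3(Y;\mathbb Z/\ell)$ and $\varphi\in\operatorname{Pic}(S)[\ell]$, where $\nu_*$ is the push-forward of divisor classes. Indeed, this push-forward agrees with the Gysin map on $H^1$. One checks this on a Zariski open set over which $\nu$ is finite étale, where both send the Kummer class of a function to that of its norm.

The following observation is well known; compare [**E-K**] and [**Bh**].

**Proposition 1.1.** *In a divisible tower of smooth varieties, every class in $H^i(X_m;\mathbb Z_\ell)$ with $i>n$ eventually becomes the sum of a multiple of $\ell$ and a torsion class.*

*Proof.* By hard Lefschetz, the class $x$ satisfies $\ell^kx=c_1(H_m)\cup y$ for some $k$ and $y$. On $X_{m+k+1}$, the class $x-\ell\,c_1(H_{m+k+1})\cup y$ is killed by $\ell^k$. ∎

Thus $(*)$ holds in degree $2n$, and it holds in all degrees if the cohomology of the $X_m$ has no $\ell$-torsion. For surfaces, only degree $3$ is in question.

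Until Theorem 5.3, we fix a smooth projective surface $Y$, a class $\tau\in\operatorname{Pic}(Y)$ of order $\ell$, and any $L\in\operatorname{Pic}(Y)$.

**Definition 1.2.** A *$\tau$-surface* is a normal projective surface $S$, together with a surjective morphism $\nu:S\to Y$ and a class $\varphi\in\operatorname{Pic}(S)[\ell]$ such that $\nu_*\varphi=\tau$.

A normal projective birational modification of a $\tau$-surface, with the pull-back of $\varphi$, is again a $\tau$-surface.

## §2. Vanishing Cycles and the Monodromy of Roots

Let $\pi:\widehat Y\to Y$ be the connected étale cover defined by $\tau$, with group $G=\langle\sigma\rangle$ of order $\ell$. Let $M$ be $N$ times a sufficiently ample class on $Y$. Then
$$V:=H^0(\widehat Y,\pi^*M)=\bigoplus_{j\in\mathbb Z/\ell}V_j,\qquad V_j=H^0(Y,M+j\tau),$$
and $\sigma^*$ acts on $V_j$ by $\zeta^j$, for a primitive $\ell$-th root of unity $\zeta$.

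We take $M$ so positive that each of $|M|$, $|M+\tau|$, and $|\pi^*M|$ is very ample and has the following two kinds of members. One has a single singularity, a node with prescribed position and tangent lines. The other has a single singularity, an ordinary cusp.

Lefschetz theory [**La**] gives the following facts for each of the three systems.

i) The members which are neither smooth nor one-nodal have codimension at least $2$. The fundamental group of the space of smooth members is generated by meridians around one-nodal members.

ii) A meridian acts on the first homology of a smooth member by $T_\delta(v)=v+\langle v,\delta\rangle\delta$. Here $\delta$ is its vanishing cycle, and the sign of the intersection form is chosen suitably. Up to sign, the vanishing cycles form one monodromy orbit.

iii) The integral first homology of a smooth member surjects onto that of the surface. The kernel is spanned by the vanishing cycles, which are null-homotopic in the surface.

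The Milnor fibre of a cusp lies in a ball and contains two loops meeting once. Hence the intersection form on the kernel in iii) is non-zero mod $\ell$. Together with ii), this gives:

iv) Every vanishing cycle has intersection number prime to $\ell$ with some other vanishing cycle. In particular, vanishing cycles do not separate, and one-nodal members are irreducible.

Let $U\subset\mathbb P(V)$ be the space of smooth members $D\subset\widehat Y$, and put
$$K:=\ker\big(H_1(D;\mathbb Z)\to H_1(\widehat Y;\mathbb Z)\big).$$
Its image $\overline K$ in $H_1(D;\mathbb Z/N)$ is the kernel of the map to $H_1(\widehat Y;\mathbb Z/N)$.

We identify $\operatorname{Pic}(D)[N]$ with $H_1(D;\mathbb Z/N)$ by Poincaré duality. If $D=\pi^{-1}(C)$, then pull-back of torsion line bundles from $C$ corresponds to the homology transfer, $\operatorname{tr}$.

Since $N$ divides $L\cdot M$, the sets
$$R_j(D):=\{A\in\operatorname{Pic}(D)\mid NA=j\,\pi^*L|_D\}$$
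are torsors under $H_1(D;\mathbb Z/N)$. They are the fibres of finite étale $G$-equivariant covers $R_j\to U$, contained in the relative Picard scheme.

**Lemma 2.1.** *Each meridian fixes a point of $R_1(D)$.*

*Proof.* The total space of the family over a small disk bounded by the meridian retracts onto an irreducible nodal curve. The degree of $\pi^*L$ on that curve is divisible by $N$, so $c_1(\pi^*L)$ vanishes mod $N$ on the total space. By the Kummer sequence, $\pi^*L$ has an $N$-th root there. This gives a section of $R_1$ over the punctured disk. ∎

The next argument is of a type familiar from the theory of vanishing lattices [**J**].

**Lemma 2.2.** *Let $a\in R_1(D)$ and $v\in H_1(D;\mathbb Z/N)$. Suppose that the linear form $\lambda:=\langle v,\cdot\rangle \bmod \ell$ is non-zero on $K$. Then $\ell^2a+v+\ell\overline K$ is contained in one monodromy orbit in $R_{\ell^2}(D)$.*

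*Proof.* Let $\Delta_\lambda$ be the set of vanishing cycles on which $\lambda\ne0$. It is non-empty. Let $W$ be its span in $K/\ell K$.

Suppose that a vanishing cycle $\delta\notin\Delta_\lambda$ has $\langle\delta,\epsilon\rangle\not\equiv0 \bmod \ell$ for some $\epsilon\in\Delta_\lambda$. Then $T_\epsilon\delta\in\Delta_\lambda$, and so $\delta\in W$. Thus every vanishing cycle either lies in $W$ or is orthogonal to $W$. It follows that $W$ is monodromy invariant, so $W=K/\ell K$ by ii) and iii). By Nakayama's lemma, $\Delta_\lambda$ spans $\overline K$.

Take a meridian with vanishing cycle $\delta\in\Delta_\lambda$, and let $a_\delta\in R_1(D)$ be fixed by it. The $m$-th power of the meridian acts on $R_{\ell^2}(D)$ by
$$A\longmapsto A+m\langle A-\ell^2a_\delta,\delta\rangle\,\delta .$$
For $A\in\ell^2a+v+\ell\overline K$, the pairing is congruent to $\lambda(\delta)$ mod $\ell$, and so is a unit in $\mathbb Z/N$. Hence we may add any multiple of $\ell\delta$ to such an $A$ without leaving its orbit. Doing this for one $\delta$ after another proves the lemma. ∎

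**Lemma 2.3.** *There are smooth curves $C_0\in|M|$ and $C_1\in|M+\tau|$, vanishing cycles $k_i\in H_1(C_i;\mathbb Z)$, and a path in $U$ from $D_0:=\pi^{-1}(C_0)$ to $D_1:=\pi^{-1}(C_1)$ which transports $\operatorname{tr}k_0$ to $\operatorname{tr}k_1$.*

*Proof.* Choose $p\in Y$ and local coordinates $(u_1,u_2)$ at $p$. Lift the coordinates to the preimages $p_1,\dots,p_\ell$ of $p$.

Consider the sections in $V$ whose $2$-jet at each $p_j$ is a non-zero multiple of $u_1u_2$, and whose zero curve has no other singular point. They form a Zariski open subset of a linear subspace, and this subset meets $V_0$ and $V_1$. So it contains a path $s_r$, $0\le r\le1$, with $s_0\in V_0$ and $s_1\in V_1$. In the same way, choose a path $e_r$ from $V_0$ to $V_1$ of sections which vanish at no $p_j$.

For small $\varepsilon>0$, all of the curves $s_r+\varepsilon e_r=0$ are smooth. Near $p_j$, each is an annulus, namely a Milnor fibre of the Morse function $s_r/e_r$. Orient its vanishing circle so that $u_1$ winds once positively. These oriented circles vary continuously with $r$. For $r=0$ and $r=1$, they are the $\ell$ lifts of the vanishing circle near $p$ of a smooth curve in $Y$. ∎

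We can now prove the connectedness statement on which the construction depends.

**Proposition 2.4.** *There is a path in $R_{\ell^2}$ from a $G$-fixed point over $\mathbb P(V_0)$ to a $G$-fixed point over $\mathbb P(V_1)$.*

*Proof.* Use the notation of Lemma 2.3, and choose $a_i\in\operatorname{Pic}(C_i)$ with $Na_i=L|_{C_i}$. Transport along the path of that lemma takes $\pi^*a_0$ to $\pi^*a_1+v$, for some $v\in H_1(D_1;\mathbb Z/N)$. Let $\bar v$ be the image of $v$ in $H_1(\widehat Y;\mathbb Z/N)$.

We claim that $\bar v$ is $G$-invariant. By Lemma 2.1 and ii), meridians act trivially on $R_1(D)/\overline K$. So $R_1/\overline K\to U$ is a trivial cover. Its sheet through the fixed point $\pi^*a_0$ is $G$-stable, and therefore meets the fibre over $D_1$ in a fixed point. As $\pi^*a_1$ is also fixed, the claim follows.

Consequently,
$$\ell\bar v=\sum_{j}\sigma^j_*\bar v=\operatorname{tr}(\pi_*\bar v).$$
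By iii), some $w\in H_1(C_1;\mathbb Z/N)$ maps to $\pi_*\bar v$. Then $\ell v-\operatorname{tr}w\in\overline K$. Define two $G$-fixed points of $R_{\ell^2}$ by
$$A_0:=\pi^*(\ell^2a_0+k_0),\qquad A_1:=\pi^*(\ell^2a_1+\ell w+k_1).$$
Our path transports $A_0$ to
$$A_1+\ell(\ell v-\operatorname{tr}w)\ \in\ A_1+\ell\overline K.$$

By Lemma 2.2, it remains to show that $\langle\operatorname{tr}k_1,\cdot\rangle$ is non-zero mod $\ell$ on $K$. By iv), there is a vanishing cycle $k'$ on $C_1$ with $\langle k_1,k'\rangle\not\equiv0$. Since $k'$ is null-homotopic in $Y$, it lifts to a loop $\delta'$ on $D_1$ which is null-homotopic in $\widehat Y$. Thus $\delta'\in K$, and $\langle\operatorname{tr}k_1,\delta'\rangle=\langle k_1,k'\rangle$. ∎

## §3. A Weak Form of the Inductive Step via Multiple Fibres

Multiple fibres are a classical source of torsion line bundles. We need to keep track of the norms of these bundles.

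**Lemma 3.1.** *Let $g:S\to T$ be a surjective morphism of normal projective surfaces, and let $F:S\to B$ be a surjective morphism to a smooth connected projective curve. Suppose that $F^*b_0=\ell P_0$ and $F^*b_1=\ell P_1$, with $P_0$ and $P_1$ Cartier. Suppose also that the divisors $g_*F^*b$ are linearly equivalent for all but finitely many $b$. Then some $\varphi\in\operatorname{Pic}(S)[\ell]$ satisfies $g_*\varphi=g_*(P_1-P_0)$.*

*Proof.* Choose $\xi\in\operatorname{Pic}^0(B)$ with $\ell\xi=b_1-b_0$, and put $\varphi:=P_1-P_0-F^*\xi$. We may represent $\xi$ by a divisor of degree zero which avoids any given finite set. Hence $g_*F^*\xi=0$. ∎

To apply this, we make the path of Proposition 2.4 algebraic. Let $d\equiv1 \bmod \ell$, and consider polynomials
$$\rho(z)=\sum_{j=0}^d c_jz^j,\qquad c_j\in V_{j\bmod\ell}.\tag{2}$$
Write $D_z$ for the zero locus of $\rho(z)$, and $D_\infty$ for that of $c_d$. The family of the $D_z$ is preserved by the action $(y,z)\mapsto(\sigma y,\zeta^{-1}z)$ on $\widehat Y\times\mathbb P^1$.

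**Lemma 3.2.** *There is a polynomial of the form (2) such that every $D_z$ is smooth or one-nodal, the curves $D_0$ and $D_\infty$ are smooth, and one connected component of $\rho^*R_{\ell^2}$ contains $G$-fixed points over both $0$ and $\infty$.*

*Proof.* Project the path of Proposition 2.4 to $U$, and lift it to a path $\gamma:[0,\infty]\to V$ which is constant near both ends. Let $\gamma_0,\dots,\gamma_{\ell-1}$ be its components in the $V_j$. Put
$$w_0=\frac1{1+z},\qquad w_1=\frac z{1+z},\qquad w_j=\frac{z^j}{(1+z)(1+z^\ell)}\quad(2\le j<\ell).$$
These functions are bounded, and each $\gamma_j/w_j$ extends continuously to $[0,\infty]$. By the Weierstrass theorem, $\gamma_j/w_j$ is uniformly approximated by a $V_j$-valued polynomial $Q_j$ in $1/(1+z^\ell)$. Take $m$ larger than the degrees of the $Q_j$. Then
$$\rho(z):=(1+z)(1+z^\ell)^m\sum_jw_jQ_j$$
has the form (2), with $d=m\ell+1$.

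For a close enough approximation, the linear homotopy from $\gamma$ to $\sum w_jQ_j$ stays over $U$, and its endpoints stay in $V_0$ and $V_1$. Lift this homotopy to $R_{\ell^2}$. By uniqueness of path lifting, the endpoints of the lift remain $G$-fixed. This proves the last two assertions, and they persist under small changes of the $c_j$.

For each $z\in\mathbb C^*$, evaluation at $z$ maps the space of polynomials (2) linearly onto $V$. By i), a general polynomial therefore satisfies the first assertion. ∎

**Theorem 3.3.** *There is a $\tau$-surface $\nu:S\to Y$ with a Weil divisor $A$ such that $NA\sim\ell^3\nu^*L$.*

*Proof.* Let $\widehat B$ be the smooth compactification of the component in Lemma 3.2. The group $G$ acts faithfully on $\widehat B$, with fixed points $\beta_0$ over $0$ and $\beta_1$ over $\infty$.

Let $\widehat S\subset\widehat Y\times\widehat B$ be the pull-back of the family $D_z$. It is a connected hypersurface with isolated singularities, and so it is a normal surface. The action of $G$ on it is free. Put
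$$S:=\widehat S/G,\qquad B:=\widehat B/G,$$
and let $\nu:S\to Y$ and $F:S\to B$ be the induced surjections.

By iv), all fibres of $F$ are irreducible. Over the image of a free orbit, the fibre is a reduced curve $D_z$, and its push-forward to $Y$ lies in $|\ell M|$. Over the image of a fixed point, the fibre is $\ell$ times the Cartier divisor $D_z/G$. For $\beta_0$ and $\beta_1$, these Cartier divisors map isomorphically onto members of $|M|$ and $|M+\tau|$, respectively. By Lemma 3.1, $S$ is a $\tau$-surface.

The definition of $\widehat B$ provides a tautological $G$-equivariant section of the relative Picard scheme over an open subset of $\widehat B$. It descends to a $\mathbb C(B)$-point of the Picard scheme of the generic fibre of $F$. By Tsen's theorem, $\operatorname{Br}\mathbb C(B)=0$, so this point is represented by a divisor. Let $A_0$ be the closure of that divisor in $S$.

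The class $\ell^2\nu^*L-NA_0$ is trivial on the generic fibre, and so is represented by a combination of fibre components. By our description of the fibres,
$$\ell^3\nu^*L\sim\ell NA_0+F^*E$$
for some divisor $E$ on $B$.

To absorb $E$, choose a rational function on $B$ which has a simple zero and is a unit at the branch points of $\widehat B\to B$. Let $B'\to B$ be the cover obtained by adjoining its $N$-th root. Then $\widehat B\times_BB'$ is smooth and connected, and it has $G$-fixed points over $\beta_0$ and $\beta_1$. Repeating the construction with this curve gives a $\tau$-surface which is finite over $S$. The pull-back of $E$ to $B'$ has degree divisible by $N$, and so is divisible by $N$ in $\operatorname{Pic}(B')$. Pulling back the displayed relation finishes the proof. ∎

## §4. Making the Root Cartier

The divisor $A$ may fail to be Cartier at finitely many points. Resolving them is not enough, because exceptional curves then appear in the relation between $A$ and $L$. We first extract roots of functions at these points, again using multiple fibres to preserve $\tau$.

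**Lemma 4.1.** *Let $S$ be a $\tau$-surface, let $Z\subset S$ be a zero-dimensional subscheme, and let $f\in\mathcal O_Z$ be nilpotent. Then there are a $\tau$-surface $S'$ and a surjective morphism $g:S'\to S$ over $Y$, finite over a neighborhood of $Z$, such that $f$ is an $N$-th power on $Z\times_SS'$.*

*Proof.* Fix a trivialization of $\ell\varphi$. Units of $\mathcal O_Z$ have roots of all orders, so $\varphi|_Z$ has a compatible trivialization. Let $H$ be sufficiently ample, and trivialize $H|_Z$. Choose sections $s_0$ of $H$ and $s_1$ of $H+\varphi$, with only finitely many common zeros, such that
$$s_0|_Z=1,\qquad s_1|_Z=(1+f)^{1/\ell}.$$

Let $S_1$ be the normalized blow-up of the common zero scheme, which is disjoint from $Z$. The function $t:=s_1^\ell/s_0^\ell$ defines a morphism $S_1\to\mathbb P^1$. Its fibres over $0$ and $\infty$ are $\ell$ times Cartier divisors, which push forward to $\operatorname{div}s_1$ and $\operatorname{div}s_0$. Moreover, $t|_Z=1+f$.

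Choose $c\ne0,1,\infty$ so that the fibre over $c$ is reduced, and define $B\to\mathbb P^1$ by
$$w^N=\frac{t-1}{t-c}.$$
The right side has a simple pole along a curve in $S_1$, so $S_1\times_{\mathbb P^1}B$ is integral. Let $S'$ be its normalization.

Except over $t=1$ and $t=c$, each fibre of $S'\to B$ maps isomorphically onto the corresponding fibre of $t$. Apply Lemma 3.1 to $g:S'\to S$, with $b_1$ over $0$ and $b_0$ over $\infty$. It gives $\varphi'\in\operatorname{Pic}(S')[\ell]$ with $g_*\varphi'=\varphi$. Hence $S'$ is a $\tau$-surface.

On the zero-dimensional scheme $Z\times_SS'$, we have $f=(t-c)w^N$, and the unit $t-c$ is an $N$-th power. ∎

**Theorem 4.2.** *There is a smooth $\tau$-surface on which the pull-back of $\ell^3L$ is divisible by $N$ in the Picard group.*

*Proof.* Take $S$ and $A$ from Theorem 3.3, and let $\mathfrak a$ be the fractional ideal $\mathcal O_S(-A)$. Since $NA$ is Cartier,
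$$\mathfrak a^N=I\cdot\mathcal O_S(-NA)$$
for an ideal $I$ with finite cosupport. Let $\mathfrak m$ be the radical of $I$, and let $Z$ be defined by $\mathfrak mI$. Choose generators $f_1,\dots,f_r\in\mathcal O_Z$ of $I/\mathfrak mI$.

Apply Lemma 4.1 successively to the pull-backs of the $f_i$. We obtain a $\tau$-surface $S'\to S$, finite near $Z$, with $f_i=h_i^N$ on the preimage of $Z$. Lift the $h_i$ to the local rings of $S'$ at the points of this preimage. By Nakayama's lemma,
$$I\mathcal O_{S'}=(h_1^N,\dots,h_r^N)$$
at each of these points. Let $J$ be the ideal which equals $(h_1,\dots,h_r)$ at these points and is the unit ideal elsewhere.

Choose a projective resolution $S''\to S'$ on which $\mathfrak a$ and $J$ both generate invertible fractional ideals. Near a point over $Z$, one of the $h_i$ generates $J\mathcal O_{S''}$. Therefore $I\mathcal O_{S''}=(J\mathcal O_{S''})^N$. The pull-back of $\mathcal O_S(-NA)$ is thus the $N$-th power of $(\mathfrak a\mathcal O_{S''})(J\mathcal O_{S''})^{-1}$. ∎

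## §5. Finite Covers and the Proof of the Main Theorem

The surface of Theorem 4.2 is only generically finite over $Y$. We embed it in a larger variety to which the root and the torsion bundle extend, and then replace it by a residual complete intersection. The larger variety is a relative form of the Godeaux–Serre construction [**Se**]. The use of residual intersections follows Hironaka [**H**], and the finiteness argument is that of Kresch and Vistoli [**K-V**].

**Lemma 5.1.** *Let $S$ be as in Theorem 4.2. There are a Zariski locally trivial bundle $p:X\to Y$ of projective varieties, a smooth open subset $X^\circ$ whose complement has codimension at least $3$, and an embedding $S\subset X^\circ$ over $Y$, such that:*

a) *$\ell^3p^*L$ is divisible by $N$ in $\operatorname{Pic}(X^\circ)$;*

b) *$\varphi$ is the restriction of a class $\Phi\in H^1(X^\circ;\mathbb Z/\ell)$.*

*Proof.* Let $\Lambda$ be a line bundle on $Y$, and let $e\ge2$ and $b\gg0$ be integers. In the bundle of lines in
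$$(\Lambda\otimes\operatorname{Sym}^e\mathbb C^{b+1})\oplus\operatorname{Sym}^e\mathbb C^{b+1},$$
let $Q(\Lambda,e)$ be the fibrewise join of the two Veronese varieties. Removing those two varieties, which have codimension $b+1$ in the join, leaves a smooth open subset $Q^\circ(\Lambda,e)$.

This subset is the $\mathbb C^*$-bundle over $Y\times\mathbb P^b\times\mathbb P^b$ of isomorphisms $\Lambda\cong\mathcal O(e,-e)$. So $\mathcal O(1,-1)$ is an $e$-th root of $\Lambda$ on it.

Suppose that $\nu^*\Lambda=e\Lambda'$ on $S$. Write $\Lambda'$ as a difference of two very ample classes. The corresponding maps to $\mathbb P^b$ lift to an embedding $S\to Q^\circ(\Lambda,e)$ over $Y$, which pulls $\mathcal O(1,-1)$ back to $\Lambda'$.

Now take $X:=Q(\ell^3L,N)\times_YQ(\mathcal O_Y,\ell)$, with $X^\circ$ the product of the two open subsets. Use the root from Theorem 4.2 for the first factor, and $\varphi$ for the second. ∎

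**Proposition 5.2.** *There are a smooth projective surface $Y'$, a finite surjective morphism $\nu':Y'\to Y$, and a class $\tau'\in\operatorname{Pic}(Y')[\ell]$ such that*
$$\nu'_*\tau'=\tau\qquad\text{and}\qquad\ell^3\nu'^*L\in\ell^4\operatorname{Pic}(Y').$$

*Proof.* Let $c:=\dim X-2$. Let $\widetilde X$ be the blow-up of $X$ along $S$, and let $E$ be the exceptional divisor. Let $\widetilde X^\circ$ be the preimage of $X^\circ$. Its complement $\partial$ has dimension at most $c-1$.

The divisor $E$ is a $\mathbb P^{c-1}$-bundle over $S$, and the fibres of $S\to Y$ have dimension at most $1$. Hence all fibres of $\widetilde X\to Y$ have dimension at most $c$.

Choose $H$ ample on $X$, and a multiple $m$ of $\ell$ such that $mH-E$ is very ample. In the resulting embedding, intersect $\widetilde X$ with $c$ general hypersurfaces of degree $\ell+1$. By Bertini's theorem, we obtain a smooth connected surface $Y'\subset\widetilde X^\circ$.

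Containing a given positive-dimensional variety imposes at least $\ell+2>\dim Y$ conditions on a hypersurface of this degree. So, at each stage, the next general hypersurface contains no positive-dimensional component of any fibre over $Y$. Thus $\nu':Y'\to Y$ is finite, and hence surjective. The divisibility of $\ell^3\nu'^*L$ follows from Lemma 5.1 a).

We compute the class of $Y'$ with $\mathbb Z/\ell$-coefficients. Since $H^{2c-1}(\partial)=0$, the map
$$H_4(\widetilde X^\circ)\cong H^{2c}(\widetilde X,\partial)\longrightarrow H^{2c}(\widetilde X)$$
is injective. It sends $[Y']$ to
$$(\ell+1)^c(mH-E)^c=(-E)^c.$$
It sends $-h^{c-1}\cap[E]$ to the same class, where $h:=-E|_E$ is the relative hyperplane class of $E\to S$. These two homology classes are therefore equal. Pushing forward to $X^\circ$, we find that $[Y']$ maps to $-[S]$.

Put $\tau':=-\Phi|_{Y'}$. For every $x\in H^3(Y;\mathbb Z/\ell)$, evaluate $p^*x\cup\Phi$ on these classes and use (1). This gives
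$$(x\cup\nu'_*\tau')[Y]=(x\cup\tau)[Y].$$
By Poincaré duality, $\nu'_*\tau'=\tau$. ∎

**Theorem 5.3.** *Let $Y$ be a smooth complex projective surface, and let $x\in H^3(Y;\mathbb Z/\ell)$ be non-zero. There are smooth projective surfaces $Y_m$, with $Y_0=Y$, and finite surjective morphisms $\nu_m:Y_{m+1}\to Y_m$ such that*
$$\ell^3\nu_m^*\operatorname{Pic}(Y_m)\subseteq\ell^4\operatorname{Pic}(Y_{m+1})$$
*and $x$ has non-zero pull-back to every $Y_m$. This tower is divisible.*

*Proof.* By Poincaré duality, some $\tau_0\in\operatorname{Pic}(Y)[\ell]$ has $(x\cup\tau_0)[Y]\neq0$.

Suppose that $Y_m$ and a class $\tau_m$ of order $\ell$ have been constructed. The group $\operatorname{Pic}(Y_m)/\ell$ is finite, because $\operatorname{Pic}^0$ is divisible and the Néron–Severi group is finitely generated. Apply Proposition 5.2 successively to the pull-backs of finitely many line bundles which generate this group. The composite $\nu_m:Y_{m+1}\to Y_m$ satisfies the stated inclusion. It also carries a class $\tau_{m+1}$ of order $\ell$ with $\nu_{m*}\tau_{m+1}=\tau_m$.

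By (1), the pull-back of $x$ to $Y_m$ pairs non-trivially with $\tau_m$, and so it is non-zero.

Finally, choose $L_0$ ample on $Y_0$, and choose $L_{m+1}$ with $\ell^3\nu_m^*L_m=\ell^4L_{m+1}$. The classes $H_m:=\ell^3L_m$ are ample, and $\nu_m^*H_m=\ell H_{m+1}$. ∎

**Corollary 5.4.** *For every prime $\ell$ and all integers $n<i\le3n/2$, there is a divisible tower of smooth complex projective $n$-folds with*
$$\varinjlim_mH^i(X_m;\mathbb Z/\ell)\ne0.$$

*Proof.* Apply Theorem 5.3 to an abelian surface, obtaining a tower $Y_m$. The elliptic curves
$$E_m:=\mathbb C/(\ell^m\mathbb Z+\sqrt{-1}\,\mathbb Z)$$
form a divisible tower, in which the mod $\ell$ class of $d(\operatorname{Im}z)$ survives. Put $k:=i-n$ and $X_m:=Y_m^k\times E_m^{\,n-2k}$. This tower is divisible. By the Künneth formula, a class of degree $3k+(n-2k)=i$ survives in it. ∎

*Remark 5.5.* We have not tried to minimize the factor $\ell^3$, but some such factor is necessary. If $L$ is a principal polarization of an abelian surface, then every class of degree $3$ is a multiple of $c_1(L)$. All of these classes die mod $\ell$ on any cover where $L$ itself has an $\ell$-th root.

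*Remark 5.6.* The construction is carried out over $\mathbb C$ and gives no control over ramification. It therefore does not decide $(*)$ for divisible *étale* towers, such as the abelian towers of [**E-K**]. We also do not know whether $(*)$ can fail in degrees strictly between $3n/2$ and $2n$.
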